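\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sph}{\mathbb S}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\vols}{\mathcal V}
\newcommand{\bal}{\mathcal B}

\title{Well-ordered volumes and diameter gaps\\ for monotiles in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all $d\ge2$ and $n$, we prove that the volumes of polyhedra of
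complexity at most $n$ that tile closed hyperbolic $d$-manifolds by
congruent copies form a well-ordered set. In particular, they are
bounded away from zero. These are forms of the J\o rgensen--Thurston
and Kazhdan--Margulis theorems in which no group acts transitively on
the tiles. The tiles may be nonconvex or disconnected and need not meet
face-to-face. Liao and Wang obtained the gap for surfaces by counting
corners. We turn their count into a balance of ridge volumes and combine
it with the Schl\"afli formula along definable curves. The same method
shows that the $d$-sphere has no arbitrarily small convex monotiles of
bounded eccentricity, and no arbitrarily fine triangulations by congruent
simplices. It also confines the space-filling Euclidean tetrahedra to
finitely many semialgebraic families with Dehn invariant zero.
Our constants are not effective.
\end{abstract}

\section{Introduction}

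Does the volume gap for hyperbolic lattices survive when the group is
taken away? We show that it does, in every dimension, for polyhedral
tiles of bounded complexity on closed manifolds. In fact the possible
volumes are well ordered, like the volumes of hyperbolic
three-manifolds.

When all tiles of a tiling are congruent, we call their common shape a
\emph{monotile}. Suppose that the symmetries of a tiling of $\HH^d$ by
compact polyhedra permute the tiles transitively. They form a lattice,
and the volume of a tile is a positive integer multiple of its covolume.
The theorems of Siegel~\cite{siegel} for $d=2$, and of Kazhdan and
Margulis~\cite{km} for all $d$, bound this volume from below.
For $d=3$, J\o rgensen and Thurston proved that the volumes of closed
hyperbolic manifolds are well ordered~\cite{gromov}. These theorems say
nothing about a tiling without a transitive group. In $\HH^d$ itself
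there is no gap, as tiles of B\"or\"oczky type show
(Section~\ref{sec:examples}).

Liao and Wang~\cite[Theorem 2]{lw} recently proved a gap for $n$-gonal
monotiles of closed hyperbolic surfaces. Their argument uses the fact
that area is an affine function of the angles. In higher dimensions,
volume is a transcendental function of the dihedral angles. Moreover,
faces of codimension two overlap in sets of arbitrary size, so there
are no longer corners to count. As far as we know, no lower bound was
available for $d\ge3$, even for tetrahedra.

\subsection{The three main theorems}

Throughout, $d\ge2$, and $X$ is $\HH^d$, $\RR^d$ or $\Sph^d$, with
curvature $\kappa=-1$, $0$ or $1$. A \emph{polytope} is the convex hull
of a finite set, has nonempty interior and, on the sphere, lies in an
open hemisphere. Its faces of dimension $d-2$ are its \emph{ridges}.
A tiling is a covering by compact sets whose interiors do not meet.
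It is \emph{face-to-face} if its tiles are polytopes and any two that
meet do so in a common face. Congruences may reverse orientation.

\begin{definition}[Complexity]
A \emph{polyhedron of complexity at most $n$} is a union of polytopes
with disjoint interiors and at most $n$ facets in total. These polytopes
are its \emph{pieces}. A polyhedron $P$ \emph{tiles} a closed hyperbolic
manifold $M=\Gamma\backslash\HH^d$ if $\HH^d$ has a $\Gamma$-invariant
tiling by congruent copies of $P$.
\end{definition}

A polyhedron need not be convex or connected, and its copies need not
embed in $M$. If the tiles form $f$ orbits, then $\Vol(M)=f\Vol(P)$.
Let $\vols(d,n)$ be the set of volumes of polyhedra of complexity at
most $n$ that tile some closed hyperbolic $d$-manifold.

\begin{theorem}[Volumes on closed hyperbolic manifolds]\label{thm:volume}
Fix $d\ge2$ and $n$.
\begin{enumerate}
\item There is $c_{d,n}>0$ such that every element of $\vols(d,n)$ is at
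least $c_{d,n}$. Thus $f\le\Vol(M)/c_{d,n}$ for every such tiling.
\item The set $\vols(d,n)$ is well ordered, with order type less than
$\omega^\omega$.
\item For each $\varepsilon>0$, only finitely many elements of
$\vols(d,n)$ arise from tiles whose pieces have all dihedral angles at
least $\varepsilon$.
\end{enumerate}
No symmetry beyond $\Gamma$ is assumed, and the tilings need not be
face-to-face.
\end{theorem}

Ruziewicz asked in Problem 60 of the Scottish Book~\cite{scottish}
whether $\Sph^2$ can be tiled by congruent connected sets of arbitrarily
small diameter. The first two parts of our second theorem answer the
corresponding question in every dimension for two classes of tiles.

\begin{theorem}[Diameter bounds]\label{thm:diameter}
Fix $d\ge2$. In each of the following classes of tilings, the diameter
of the tiles has a positive lower bound.
\begin{enumerate}
\item Tilings of $\Sph^d$ by congruent convex bodies whose diameter is at
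most $K$ times their inradius, for fixed $K$. Here the number of tiles
is bounded as well.
\item Face-to-face tilings of $\Sph^d$ by congruent simplices.
\item Face-to-face tilings of $\HH^d$ by congruent polytopes with at most
$n$ facets, for fixed $n$. No closed quotient is required.
\end{enumerate}
\end{theorem}

In Euclidean space the scale is free, and the method bounds the number
of tiles around a typical ridge instead. Write $\mu$ for
$(d-2)$-dimensional Hausdorff measure, which is counting measure when
$d=2$.

\begin{theorem}[Valence bounds in Euclidean space]\label{thm:euclid}
Fix $d\ge2$ and $n$. There is a constant $K_{d,n}$ with the following
properties.
\begin{enumerate}
\item Let $\RR^d$ be tiled by congruent polyhedra of complexity at most
$n$. In the ball of radius $R$ about the origin, the points belonging to
more than $K_{d,n}$ tiles have $\mu$-measure $o(R^d)$.
\item Let a polytope with at most $n$ facets tile $\RR^d$, and let
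$\theta$ and $V$ be its vectors of dihedral angles and ridge volumes.
Then $V$ is a positive combination of nonnegative integer vectors $q$
that satisfy $q\cdot\theta=2\pi$ and have entries at most $K_{d,n}$.
\end{enumerate}
In particular, all tetrahedra that tile $\RR^3$ lie in finitely many
semialgebraic families, every member of which has Dehn invariant zero.
\end{theorem}

We do not obtain a volume bound independent of $n$, and we do not settle
Ruziewicz's problem for arbitrary tiles. The conditions in
Theorem~\ref{thm:euclid} are necessary for tiling; we do not claim that
they are sufficient.

\subsection{Notation and proof mechanism}

Let $P_1,\ldots,P_k$ be polytopes with volumes $a_1,\ldots,a_k$, and put
$a=\sum_i a_i$. Label all their ridges by $F=1,\ldots,N$, giving congruent
ridges separate labels. The ridge $F$ belongs to $P_{i(F)}$, has dihedral
angle $\theta_F\in(0,\pi)$, and has volume $V_F=\mu(F)$. For a nonnegative
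vector $q$, write $|q|=\sum_Fq_F$.

If the union of the $P_i$ tiles a closed manifold, integration over the
ridges of the tiling gives
\begin{equation}\label{eq:intro-balance}
 V=\sum_t\lambda_tq_t,\qquad q_t\cdot\theta=2\pi,\qquad
 \lambda_t>0,\quad q_t\in\ZZ_{\ge0}^N.
\end{equation}
We compare this with the Schl\"afli formula~\cite{milnor}. For a smooth
family of polytopes $P_i$ of fixed combinatorial type, it states that
\begin{equation}\label{eq:schlafli}
 (d-1)\,\kappa\,a_i'=\sum_{F:\,i(F)=i}V_F\,\theta_F'.
\end{equation}
Thus a monotile is a critical point of volume subject to the angle
equations $q_t\cdot\theta=2\pi$. For fixed $q_t$ there are only finitely
many critical values.

The difficulty is that the integers $q_{t,F}$ are unbounded when angles
tend to zero. We let the unbounded entries take real values and replace
a sequence of tilings by a definable curve of solutions of
\eqref{eq:intro-balance}. The points of this curve need not be tiles.
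Along it, each unbounded vector $q_t$ contributes to \eqref{eq:schlafli}
with a definite sign. For $\kappa=-1$, this forces the volume to approach
its limit from below. For $\kappa=0$, it excludes unbounded vectors
altogether.

\subsection{Related work and organisation}

The starting idea is that of Liao and Wang~\cite{lw}: an exact balance of
labelled corners, together with the nonnegativity of the integer
multiplicities, prevents the area from tending to zero.
Proposition~\ref{prop:monotone} is a nonlinear counterpart of their
qualitative integer gap. The ball counts and limiting frequencies in
Section~\ref{sec:face-to-face} are adapted from~\cite[Section 2.2]{lw}.
That paper credits Tao's discussion of tilings of $\Sph^2$~\cite{tao}
with prompting its questions.

Debrunner~\cite{debrunner} and Lagarias and Moews~\cite{lm} summed
dihedral angles along ridges to show that space-filling polytopes have
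vanishing Dehn invariant. For tetrahedra, whose classification is an old
problem~\cite{senechal}, this leaves countably many possible systems of
angle relations. Theorem~\ref{thm:euclid} leaves finitely many. For
convex pentagons in the plane, such a reduction is the first step of
Rao's classification~\cite{rao}. In $\HH^3$, the volumes of polyhedra
with Dehn invariant zero are known to be
countable~\cite[Chapter 10]{dupont}, which does not give a lower bound.
The use of the Schl\"afli formula to control volume as cone angles
tend to zero is familiar from hyperbolic Dehn filling~\cite{hk}.
On spheres, diameter gaps for quotients by finite groups are
known~\cite{gllm}, and the case $d=2$ of Theorem~\ref{thm:diameter}(2)
follows from the classification of tilings by congruent
triangles~\cite{ua}.

Section~\ref{sec:balance} establishes the balance equations, and
Section~\ref{sec:monotone} proves the monotonicity principle.
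Sections~\ref{sec:volume}, \ref{sec:diameter} and~\ref{sec:euclid}
prove the three theorems in turn. Section~\ref{sec:examples} contains
examples, and Section~\ref{sec:extensions} allows several prototiles.

\section{Ridge balance}\label{sec:balance}

\subsection{Stars}\label{sec:stars}

Consider a tiling of $X$ by copies of $P_1,\ldots,P_k$, which we again
call pieces. For each piece, fix an isometry onto it from one of the
$P_i$, and use this to label its ridges. The pieces have bounded diameter
and volume bounded below, so only finitely many meet any compact set.

Let $\Sigma$ be the set of points that lie in a ridge of some piece and
in no face of dimension at most $d-3$ of any piece. It contains
$\mu$-almost every point of every ridge. The \emph{type} of $y\in\Sigma$
is the nonzero vector $q(y)\in\ZZ_{\ge0}^N$ whose entry $q_F(y)$ counts
the pieces containing $y$ in their ridge labelled $F$.

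\begin{lemma}\label{lem:star}
For $y\in\Sigma$, we have $q(y)\cdot\theta\in\{\pi,2\pi\}$, and $y$ lies
in at most $|q(y)|+1$ pieces.
\end{lemma}
\begin{proof}
The point $y$ is on the boundary of one piece, so it is interior to none.
Each piece containing it does so in the relative interior of a ridge or
of a facet. The tangent cone of that piece at $y$ is accordingly a wedge
or a half-space. These cones tile the tangent space. A wedge of angle
$\theta_F$ occupies the proportion $\theta_F/2\pi$ of the unit sphere,
and a half-space occupies one half. With $h$ half-spaces, we get
$q(y)\cdot\theta+h\pi=2\pi$. Since $q(y)\ne0$, we have $h\le1$.
\end{proof}

Only finitely many types occur in a given tiling, because
$q_F\le2\pi/\theta_F$. The \emph{normalisation} of a type $q$ is $q$ if
$q\cdot\theta=2\pi$, and $2q$ if $q\cdot\theta=\pi$.

\subsection{Balanced systems}

We use the projective model $\{y\in\RR^d:1+\kappa|y|^2>0\}$, with metric
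\[
 \frac{|dy|^2}{1+\kappa|y|^2}
 -\frac{\kappa\,(y\cdot dy)^2}{(1+\kappa|y|^2)^2}.
\]
Its geodesics are straight, and every polytope of $X$ is congruent to one
in the model. A \emph{scheme} is a list of $k$ combinatorial types of
$d$-polytopes with labelled vertices. There are finitely many schemes with
at most $n$ facets in total, and each has $N\le n(n-1)/2$ ridges.
A \emph{realisation} of a scheme is a list $x$ of vertex coordinates
defining polytopes $P_1,\ldots,P_k$ of the prescribed types in the model.
Each polytope is placed independently of the others. The realisations
form a semialgebraic set, on which $\theta_F$, $V_F$ and $a_i$ are
functions.

\begin{definition}[Balanced system]
A \emph{balanced system} $z=(x,w,\lambda,Q)$ consists of a realisation
$x$, positive vectors $w\in\RR^k$ and $\lambda\in\RR^{N+1}$, and a
nonnegative real $(N+1)\times N$ matrix $Q$, such that
\begin{equation}\label{eq:balanced}
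 \sum_FQ_{tF}\theta_F=2\pi\quad\text{for every }t,\qquad
 \sum_t\lambda_tQ_{tF}=w_{i(F)}V_F\quad\text{for every }F.
\end{equation}
It is \emph{integral} if $Q$ has integer entries, and \emph{unweighted}
if $w=(1,\ldots,1)$.
\end{definition}

\begin{lemma}\label{lem:caratheodory}
Fix $x$ and $w$. Suppose that $(w_{i(F)}V_F)_F$ is a combination, with
positive coefficients, of finitely many vectors $q\in\ZZ_{\ge0}^N$
satisfying $q\cdot\theta=2\pi$. Then any one of these vectors is a row of
an integral balanced system $(x,w,\lambda,Q)$.
\end{lemma}
\begin{proof}
Keep the term containing the chosen vector. By Carath\'eodory's theorem
for cones, the sum of the other terms is a positive combination of at
most $N$ of the vectors. Repeat a row and divide its coefficient, if
necessary, to obtain exactly $N+1$ rows.
\end{proof}

\begin{proposition}[Exact balance]\label{prop:balance}
Let $\Gamma$ be the fundamental group of a closed hyperbolic manifold,
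acting on $X=\HH^d$, or the trivial group acting on $X=\Sph^d$.
A $\Gamma$-invariant tiling by copies of $P_1,\ldots,P_k$, in which each
$P_i$ is used, gives an integral balanced system with these polytopes.
A $\Gamma$-invariant tiling by copies of a polyhedron with pieces
$P_1,\ldots,P_k$ gives one that is also unweighted.
\end{proposition}
\begin{proof}
The stabiliser of a tile is finite, and hence trivial. We may therefore
choose the labels on one tile of each orbit and transport them by
$\Gamma$. For a polyhedron, we transport its dissection into pieces in
the same way. Let $f_i$ be the number of orbits of pieces labelled $i$.
These numbers are finite and positive, and in the second case they are
all equal.

Choose a bounded Borel fundamental domain $\Omega$ for $\Gamma$, and let
$\nu_q$ be the $\mu$-measure of the set of points of type $q$ in
$\Omega\cap\Sigma$. For any ridge, the parts of its $\Gamma$-translates
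that lie in $\Omega$ have total measure equal to its volume. Hence
\[
 \sum_q\nu_qq_F=\int_{\Omega\cap\Sigma}q_F(y)\,d\mu(y)=f_{i(F)}V_F.
\]
Discard the types with $\nu_q=0$ and normalise the others, halving
$\nu_q$ whenever $q$ is doubled. Lemma~\ref{lem:caratheodory} now applies
with $w_i=f_i$. If the $f_i$ are equal, divide $w$ and $\lambda$ by their
common value.
\end{proof}

\section{A monotonicity principle}\label{sec:monotone}

\subsection{Definable curves}

The word \emph{definable} refers to the structure $\RR_{\mathrm{an},\exp}$,
the real field with the exponential function and all restricted analytic
functions. The sets definable without the exponential are the
\emph{globally subanalytic} sets; they include the semialgebraic sets.
Both classes are closed under first-order constructions. We use the
following standard facts. For (O1)--(O3),
see~\cite{vdd,vdm94,vdm96}; for (O4), see~\cite{clr,cm}.
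\begin{itemize}
\item[(O1)] A definable subset of $\RR$ is a finite union of points and
intervals.
\item[(O2)] A definable family of nonempty sets has a definable choice
function. A definable function on $(0,s_0)$ is analytic on some
$(0,s_1)$, where its derivative is identically zero or has constant sign.
\item[(O3)] A globally subanalytic family of nonempty sets has a globally
subanalytic choice function. A positive globally subanalytic function on
$(0,s_0)$ is asymptotic to $cs^\alpha$ as $s\downarrow0$, for some $c>0$
and $\alpha\in\QQ$.
\item[(O4)] If $h(x,y)$ is globally subanalytic and integrable in $y$ for
every $x$, then $\int h(x,y)\,dy$ is a polynomial in globally subanalytic
functions of $x$ and logarithms of positive ones. In particular, it is
definable.
\end{itemize}
We shall repeatedly use this consequence of (O2):
\begin{equation}\label{eq:positive-derivative}
 \varphi\text{ definable},\quad\varphi>0,\quad
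 \lim_{s\downarrow0}\varphi(s)=0
 \quad\Longrightarrow\quad\varphi'(s)>0\text{ for all small }s.
\end{equation}

\begin{lemma}\label{lem:definable}
On the realisations of a scheme, each $\theta_F$ is globally subanalytic,
and each $V_F$ and $a_i$ is definable. Thus the balanced systems form a
definable set.
\end{lemma}
\begin{proof}
The function $\cos\theta_F$ is semialgebraic, and $\arccos$ is globally
subanalytic. Subdivide each face barycentrically in the model, using the
averages of the vertices of its faces. Parametrise each resulting simplex
affinely by a standard simplex. Its volume is the integral of the square
root of the determinant of the pulled-back metric. This integrand is
semialgebraic in $x$ and the integration variable, so (O4) applies.
\end{proof}

\begin{lemma}[Curve selection]\label{lem:curve}
Let $\varphi_1,\ldots,\varphi_r$ be positive definable functions on a
definable set $Z$. Suppose that they all tend to zero along one sequence
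in $Z$. Then they all tend to zero, as $s\downarrow0$, along an analytic
definable curve $z:(0,s_0)\to Z$. If the data are globally subanalytic,
the curve may be chosen globally subanalytic.
\end{lemma}
\begin{proof}
For every $s>0$, the set $\{z\in Z:\max_l\varphi_l(z)<s\}$ is nonempty.
Choose a point $z(s)$ in it by (O2) or (O3), and restrict to an interval
on which $z$ is analytic.
\end{proof}

\subsection{Unbounded multiplicities}

Fix a scheme. A \emph{pattern} is an $(N+1)\times N$ matrix $C$ with
entries in the compact space $\ZZ_{\ge0}\cup\{\infty\}$. It is
\emph{finite} if it has no entry $\infty$. Let $\bal(C)$ be the definable
set of balanced systems with $Q_{tF}=C_{tF}$ whenever $C_{tF}$ is finite.
A sequence or curve \emph{approaches} $C$ if it lies in $\bal(C)$ and
$Q_{tF}\to\infty$ whenever $C_{tF}=\infty$.

By compactness, every sequence of integral balanced systems with a fixed
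scheme has a subsequence approaching a pattern. We pass from such a
sequence to a curve approaching the same pattern by including, among the
functions of Lemma~\ref{lem:curve},
\begin{equation}\label{eq:pattern-functions}
 (1+Q_{tF})^{-1}\qquad(C_{tF}=\infty).
\end{equation}

\begin{proposition}[Monotonicity]\label{prop:monotone}
Let $z(s)$ be an analytic definable curve of balanced systems approaching
a pattern $C$ as $s\downarrow0$. For all small $s$,
\begin{equation}\label{eq:monotone}
 \kappa\sum_iw_ia_i'\quad
 \begin{cases}
 =0,&\text{if $C$ is finite},\\
 >0,&\text{otherwise}.
 \end{cases}
\end{equation}
\end{proposition}
\begin{proof}
Multiply \eqref{eq:schlafli} by $w_i$ and sum over $i$. The second
equation in \eqref{eq:balanced} gives
\begin{equation}\label{eq:row-sum}
 (d-1)\,\kappa\sum_iw_ia_i'
 =\sum_Fw_{i(F)}V_F\theta_F'
 =\sum_t\lambda_t\sum_FQ_{tF}\theta_F'.
\end{equation}
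Fix a row $t$, and put $U=\{F:C_{tF}=\infty\}$. If $U$ is empty, the row
is constant. Differentiating $\sum_FQ_{tF}\theta_F=2\pi$ shows that its
contribution is zero.

Suppose that $U$ is nonempty. Consider the part of the full angle filled
by the ridges of unbounded multiplicity,
\[
 g=\sum_{F\in U}Q_{tF}\theta_F=2\pi-\sum_{F\notin U}C_{tF}\theta_F.
\]
The first expression shows that $g>0$ for small $s$. The second shows that
$g'=-\sum_{F\notin U}Q_{tF}\theta_F'$. Therefore
\begin{align}
 \sum_FQ_{tF}\theta_F'
 &=\sum_{F\in U}Q_{tF}\theta_F'-g'\notag\\
 &=\sum_{F\in U}Q_{tF}\Bigl(\theta_F'-\frac{g'}{g}\,\theta_F\Bigr)
 =g\sum_{F\in U}Q_{tF}\Bigl(\frac{\theta_F}{g}\Bigr)'.
 \label{eq:row-identity}
\end{align}
All terms in the first expression for $g$ are nonnegative. Hence, for
$F\in U$,
\[
 0<\frac{\theta_F}{g}\le\frac1{Q_{tF}}\longrightarrow0.
\]
By \eqref{eq:positive-derivative}, each derivative on the right of
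\eqref{eq:row-identity} is positive for small $s$. Since $\lambda_t>0$,
this row makes a positive contribution to \eqref{eq:row-sum}.
\end{proof}

The proof allows $g$ to tend to zero, and it allows different angles to
vanish at different rates. It also needs no limiting polytope: the $P_i$
may collapse, or their vertices may tend to infinity.

\section{Volumes on closed manifolds}\label{sec:volume}

\subsection{Limit volumes of a pattern}

For a pattern $C$, let $A(C)$ be the set of finite limits of
$a=\sum_ia_i$ along sequences of unweighted balanced systems approaching
$C$. These systems need not be integral. A number $v$ belongs to $A(C)$
exactly when, for every $\varepsilon>0$, some unweighted system in
$\bal(C)$ has $|a-v|<\varepsilon$ and makes every function
\eqref{eq:pattern-functions} less than $\varepsilon$. Thus $A(C)$ is
definable.

\begin{lemma}\label{lem:limits}
Suppose that $\kappa=-1$, or that $\kappa=1$ and $C$ is finite.
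\begin{enumerate}
\item There is no real number $v$ and no sequence of unweighted balanced
systems approaching $C$ along which $a>v$ and $a\to v$.
\item The set $A(C)$ is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that a sequence as in (1) exists. Apply Lemma~\ref{lem:curve} to
the set of unweighted systems in $\bal(C)$ with $a>v$, using the function
$a-v$ and the functions \eqref{eq:pattern-functions}. Along the resulting
curve, \eqref{eq:positive-derivative} gives $a'>0$ for small $s$.
Proposition~\ref{prop:monotone} gives $a'\le0$ under either hypothesis.
This proves (1).

If $A(C)$ were infinite, it would contain an interval $[v,u]$ with $v<u$,
by (O1). For each $j$, choose a point of $A(C)$ in $(v,v+1/j)$.
By the definition of $A(C)$, there is an unweighted system in $\bal(C)$
with $v<a<v+1/j$ at which all the functions
\eqref{eq:pattern-functions} are less than $1/j$. These systems contradict
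(1).
\end{proof}

\begin{corollary}\label{cor:angles}
Fix $d$, $n$ and $\varepsilon>0$. Consider the polyhedra of complexity at
most $n$ whose pieces have all dihedral angles at least $\varepsilon$.
Those that tile $\Sph^d$, and those that tile closed hyperbolic
$d$-manifolds, have only finitely many volumes.
\end{corollary}
\begin{proof}
Proposition~\ref{prop:balance} gives an unweighted integral system, whose
matrix has entries at most $2\pi/\varepsilon$. There are finitely many
schemes and finitely many such matrices $C$. The volume belongs to one of
the finite sets $A(C)$.
\end{proof}

\subsection{The order type}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Part (3) is contained in Corollary~\ref{cor:angles}. For the other parts,
take $\kappa=-1$.

\smallskip\noindent\emph{Well-ordering and the gap.}
Suppose that $\vols(d,n)$ contains a strictly decreasing sequence, with
limit $v\ge0$. By Proposition~\ref{prop:balance}, each term is the value
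of $a$ at an unweighted integral system. A subsequence of these systems
has a fixed scheme and approaches a pattern. This contradicts
Lemma~\ref{lem:limits}(1). Thus $\vols(d,n)$ is well ordered. If it is
nonempty, its least element is positive and serves as $c_{d,n}$.

\smallskip\noindent\emph{Derived sets.}
Let $E_m$ be the union of the sets $A(C)$ over all schemes with at most
$n$ facets and all patterns with at least $m$ infinite entries.
Constant sequences show that $\vols(d,n)\subseteq E_0$. We claim that
every accumulation point $v$ of $E_m$ lies in $E_{m+1}$.

Choose distinct numbers $v_j\in A(C_j)$ tending to $v$, where each $C_j$
has at least $m$ infinite entries. After passing to a subsequence, the
scheme is fixed, $C_j$ converges to a pattern $C$, and $C_j$ agrees with
$C$ at all finite entries of $C$. Choose an unweighted system in
$\bal(C_j)$ with $|a-v_j|<1/j$ and with $Q_{tF}>j$ at all infinite entries
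of $C_j$. These systems approach $C$, so $v\in A(C)$.

Since $A(C)$ is finite and the $v_j$ are distinct, $C_j\ne C$ for some
$j$. For this $j$, the infinite entries of $C_j$ form a proper subset of
those of $C$. Hence $C$ has at least $m+1$ infinite entries, which proves
the claim.

The $m$th derived set of $\vols(d,n)$ is therefore contained in $E_m$.
A pattern has $N(N+1)<n^4$ entries, so $E_{n^4}$ is empty. A well-ordered
set of real numbers whose $m$th derived set is empty has order type at
most $\omega^m$. Thus the order type of $\vols(d,n)$ is at most
$\omega^{n^4}<\omega^\omega$.
\end{proof}

\section{Diameter bounds}\label{sec:diameter}

In this section the tile $P$ is convex, with volume $a$ and diameter $D$.
We write $B(R)$ for a closed ball of radius $R$.

\subsection{Convex bodies of bounded eccentricity}

\begin{proof}[Proof of Theorem~\ref{thm:diameter}(1)]
If there are $f$ tiles, then $\Vol(\Sph^d)\le f\Vol B(D)$. It is therefore
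enough to bound $f$. Each tile contains a ball of radius $r=D/K$, which
gives a bound when $D\ge\pi/4$. Assume that $D<\pi/4$, so that $P$ lies
in an open hemisphere. We verify the hypotheses of
Corollary~\ref{cor:angles}.

\smallskip\noindent\emph{The number of facets.}
Let $T_1,\ldots,T_m$ be the other tiles that meet $P$. They lie in one
ball of radius $2D$. Volume comparison gives
\[
 m\le\frac{\Vol B(2D)}{\Vol B(D/K)}\le(2K)^d.
\]
By convexity, there is a closed hemisphere $H_l\supseteq P$ whose
interior misses $T_l$. Every boundary point of $P$ lies in some $T_l$,
and hence in $\partial H_l$.

Suppose that $y\in\bigcap_lH_l$ is not in $P$. Join it by a shortest arc
to an interior point of $P$ other than $-y$. Apart from $y$, this arc lies
in the interior of every $H_l$. It also meets $\partial P$, which is
impossible. Thus $P=\bigcap_lH_l$ is a polytope with at most $(2K)^d$
facets.

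\smallskip\noindent\emph{The dihedral angles.}
Let $o$ be the centre of a ball of radius $r$ in $P$, and let
$\rho\le D$ be its distance from the great sphere spanned by a ridge $F$.
Its distances $h_1,h_2$ from the great spheres of the two adjacent facets
satisfy $\sin h_l=\sin\rho\sin\phi_l$, where $\phi_1+\phi_2=\theta_F$.
Both distances are at least $r$, and one $\phi_l$ is at most
$\theta_F/2$. Hence
\[
 \frac{2D}{\pi K}\le\sin r\le\frac{D\theta_F}{2},
 \qquad\text{so}\qquad\theta_F\ge\frac1K.
\]
Corollary~\ref{cor:angles} leaves finitely many values of $a$, and so of
$f=\Vol(\Sph^d)/a$.
\end{proof}

\subsection{Face-to-face tilings}\label{sec:face-to-face}

In a face-to-face tiling, ridges can be counted instead of measured.
This lets us work in small balls, with no global balance.

\begin{proof}[Proof of Theorem~\ref{thm:diameter}(2) and (3)]
Suppose that one of the two classes contains a sequence of tilings whose
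tiles have diameters $D_j\to0$. We may assume that the tiles have the same
combinatorial type and that their angle vectors converge. Label the tiles
as in Section~\ref{sec:stars}. Every ridge of a tiling has a single type
$q$, with $q\cdot\theta=2\pi$. All labels occurring in $q$ belong to
congruent ridges.

\smallskip\noindent\emph{Frequencies.}
Fix a centre, put $R_j=\sqrt{D_j}$, and let $\Lambda_j$ be $\Vol B(R_j)$
divided by the volume of the $j$th tile. Let $\Lambda_j\nu_{j,q}$ be the
number of ridges of type $q$ that meet $B(R_j)$ in the $j$th tiling.
Then $\Lambda_j\sum_q\nu_{j,q}q_F$ counts the tiles whose ridge $F$ meets
$B(R_j)$. These tiles cover $B(R_j-D_j)$ and lie in $B(R_j+D_j)$.
Since $R_j\to0$ and $D_j/R_j\to0$, we obtain
\begin{equation}\label{eq:frequency}
 \sum_q\nu_{j,q}q_F\longrightarrow1\qquad\text{for every }F.
\end{equation}
Pass to a subsequence along which $\nu_{j,q}\to\nu_q$ for every $q$.
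Fatou's lemma gives $m_F:=\sum_q\nu_qq_F\le1$.

If $\theta_F$ has a positive limit, then $q_F$ is bounded by a constant
$b$ in all the tilings. By \eqref{eq:frequency}, for each $L>0$,
\[
 \sum_{|q|>L}\nu_{j,q}q_F
 \le\frac bL\sum_q\nu_{j,q}|q|=\frac{b\,(N+o(1))}{L}.
\]
Only finitely many types have $|q|\le L$, so it follows that $m_F=1$.
Consequently $\theta_F\to0$ for every $F$ in
\[
 Y=\{F:m_F<1\}.
\]

\smallskip\noindent\emph{A curve of polytopes.}
Let $Z$ be the set of realisations that have a vertex at the origin of
the model and satisfy the following conditions for every $q$ with
$\nu_q>0$. First, $q\cdot\theta=2\pi$. Second, all ridges occurring in $q$
are congruent to one another.

The angle equations are affine-linear, so finitely many of them imply
the rest. There are only finitely many pairs of ridges, and congruence of
a pair is a semialgebraic condition. Thus $Z$ is globally subanalytic.
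Each type with $\nu_q>0$ occurs in the $j$th tiling for all large $j$,
so $Z$ contains a copy of the $j$th tile for all large $j$.

Apply Lemma~\ref{lem:curve} to the Euclidean diameter in the model and the
angles $\theta_F$, $F\in Y$. It gives a globally subanalytic curve in $Z$
along which $D\to0$ and $\theta_F\to0$ for $F\in Y$. By
\eqref{eq:positive-derivative}, for small $s$ we have $a'>0$, and
$\theta_F'>0$ for $F\in Y$.

If $\nu_q>0$, the ridges occurring in $q$ have equal volumes along this
curve, and $q\cdot\theta'=0$. Hence $\sum_Fq_FV_F\theta_F'=0$.
Multiply by $\nu_q$ and sum over $q$; the sum converges absolutely because
$m_F\le1$. Subtracting the result from \eqref{eq:schlafli} gives
\begin{equation}\label{eq:deficit}
 (d-1)\,\kappa\,a'=\sum_{F\in Y}(1-m_F)V_F\theta_F'.
\end{equation}
The right side is nonnegative. For $\kappa=-1$ this contradicts $a'>0$,
which proves (3).

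\smallskip\noindent\emph{Spherical simplices.}
Now let $\kappa=1$ and let $P$ be a simplex. By \eqref{eq:deficit}, $Y$ is
nonempty; fix $F\in Y$. A Euclidean simplex has volume
\[
 \frac{V_Fh_1h_2\sin\theta_F}{d(d-1)},
\]
where $h_1,h_2$ are the distances from the span of $F$ to the two vertices
outside $F$. For a small spherical simplex, use a projective model centred
at a point of $F$. The two metrics agree at that point, so the dihedral
angle is unchanged. Elsewhere on the simplex they differ by a bounded
factor. Therefore
\[
 a\le b_dD^2V_F\theta_F
\]
for a constant $b_d$ and all small $D$. With \eqref{eq:deficit}, this gives
\[
 \frac{a'}{a}\ge\frac{1-m_F}{(d-1)b_dD^2}\,\frac{\theta_F'}{\theta_F}.
\]
Let $p>0$. Since $D\to0$, the function $a/\theta_F^{\,p}$ is increasing in
$s$ near zero, and so remains bounded as $s\downarrow0$.

On the other hand, $a$ is asymptotic to the Euclidean volume of the
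simplex in the original model, which is globally subanalytic in $s$.
By (O3), $a\sim c_1s^\beta$ and $\theta_F\sim c_2s^\alpha$, with
$c_1,c_2,\alpha>0$. Taking $p>\beta/\alpha$ gives a contradiction and
proves (2).
\end{proof}

\section{Valence bounds in Euclidean space}\label{sec:euclid}

\begin{lemma}\label{lem:euclid}
For $\kappa=0$, the entries of the matrices of all integral balanced
systems with at most $n$ facets are bounded by a constant $L_{d,n}$.
\end{lemma}
\begin{proof}
Otherwise some sequence of such systems has a fixed scheme and approaches
a pattern that is not finite. Lemma~\ref{lem:curve} gives a curve
approaching the same pattern. Along it, \eqref{eq:monotone} reads $0>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
Let the tile have volume $a$ and diameter $D$. Dissect and label every
copy by means of one isometry from the prototile. For each of the finitely
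many types $q$ that occur, put
\[
 \nu_q(R)=\frac{a}{\Vol B(R)}\,\mu\{y\in\Sigma\cap B(R):q(y)=q\}.
\]
At least $\Vol B(R-D)/a$ tiles lie in $B(R)$, and at most
$\Vol B(R+D)/a$ tiles meet it. Each tile has one ridge labelled $F$.
Hence
\begin{equation}\label{eq:euclid-balance}
 \sum_q\nu_q(R)\,q_F\longrightarrow V_F\qquad(R\to\infty).
\end{equation}
In particular, each $\nu_q(R)$ is bounded for large $R$.

Suppose that $\limsup_R\nu_{q_0}(R)>0$. Choose radii tending to infinity
along which every $\nu_q(R)$ converges and the limit for $q_0$ is positive.
After normalisation, \eqref{eq:euclid-balance} expresses $V$ as a positive
combination of integer vectors satisfying $q\cdot\theta=2\pi$.
By Lemma~\ref{lem:caratheodory}, each of these is a row of an integral
balanced system. Lemma~\ref{lem:euclid} bounds their entries by $L_{d,n}$.
In particular, the entries of $q_0$ are at most $L_{d,n}$.

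Put $K_{d,n}=n^2L_{d,n}+2$. Some type has positive upper limit, by
\eqref{eq:euclid-balance}, so the preceding paragraph proves (2).
A point outside all ridges lies in at most two pieces. By
Lemma~\ref{lem:star}, almost every point lying in more than $K_{d,n}$
tiles has a type with an entry exceeding $L_{d,n}$. For these types
$\nu_q(R)\to0$, which proves (1).

Finally, consider tetrahedra. There are finitely many sets of vectors $q$
with entries in $\{0,\ldots,K_{3,4}\}$. For each set, take the family of
tetrahedra satisfying the conditions in (2) with those vectors.
The edge lengths $V_F$ and the function $e^{\mathrm{i}q\cdot\theta}$ are
semialgebraic. The set where $q\cdot\theta=2\pi$ is a union of connected
components of the set where $e^{\mathrm{i}q\cdot\theta}=1$, so it too is
semialgebraic. Thus each family is semialgebraic. If
$V=\sum_t\lambda_tq_t$, its Dehn invariant in
$\RR\otimes_\QQ(\RR/\pi\QQ)$ is
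\[
 \sum_FV_F\otimes\theta_F
 =\sum_t\lambda_t\otimes(q_t\cdot\theta)
 =\sum_t\lambda_t\otimes2\pi=0.\qedhere
\]
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Tiles of small volume}

The closed quotient in Theorem~\ref{thm:volume} cannot be omitted, even
for convex tiles. The following construction is a geodesic form of
B\"or\"oczky's tiling~\cite{boroczky}. For its planar version,
see~\cite{mm} and~\cite[Section 6.3]{lw}.

Use the upper half-space $\{(\xi,\eta):\xi\in\RR^{d-1},\ \eta>0\}$.
For small $u>0$, put
\[
 \rho^2=1+\frac{(d-1)u^2}{4},\qquad
 \varphi(\xi)=\Bigl(\rho^2-
 \dist\bigl(\xi,\,u(\ZZ+\tfrac12)^{d-1}\bigr)^2\Bigr)^{1/2}.
\]
Then $1\le\varphi\le\rho<2$. Define
\[
 P_u=\{(\xi,\eta):\xi\in[0,2u]^{d-1},\
 \varphi(\xi)\le\eta\le2\varphi(\xi/2)\}.
\]
This set lies between $d-1$ pairs of vertical walls, above $2^{d-1}$
hemispheres and below one hemisphere. It is therefore a polytope with at
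most $2^{d-1}+2d-1$ facets.

Its translates by $2u\ZZ^{d-1}$ fill the layer between the graphs of
$\varphi(\xi)$ and $2\varphi(\xi/2)$. Dilation by $2$ carries the lower
graph to the upper one, so the dilates of this layer tile $\HH^d$.
The volume of $P_u$ is at most $(2u)^{d-1}$, and tends to zero with $u$.
Its diameter is at least $\log2$.

\subsection{Accumulation and large stars}

For every integer $p\ge3$, there is a compact hyperbolic Lambert cube with
three dihedral angles $\pi/p$ and nine right angles~\cite{kellerhals}.
Its reflection tiling descends to a closed manifold, by Selberg's lemma.
The volumes increase strictly with $p$, by \eqref{eq:schlafli}, and they
are bounded because hyperbolic tetrahedra have bounded volume.
Thus $\vols(3,6)$ has an accumulation point, and ``well ordered'' cannot
be replaced by ``discrete and closed'' in Theorem~\ref{thm:volume}.

The reflection group $I_2(p)\times A_1^{d-1}$ triangulates $\Sph^d$ by
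$2^dp$ congruent simplices of diameter $\pi/2$. The number of tiles in
Theorem~\ref{thm:diameter}(2) is therefore unbounded.

An isosceles triangle with apex angle $2\pi/p$ tiles a plane sector of
that angle in rows. Arranging $p$ sectors around a point gives a tiling
with a vertex of valence $p$. Products with cubes give examples in every
dimension. Hence the exceptional set in Theorem~\ref{thm:euclid}(1) need
not be empty.

\section{Extensions}\label{sec:extensions}

With several prototiles, the individual volumes can vary continuously:
one may cut a fundamental polytope by a moving hyperplane. The gap
nevertheless persists for the largest prototile, whatever the proportions
in which the shapes are used.

\begin{theorem}\label{thm:several}
Fix $d\ge2$ and $n$. There is $c>0$ such that, whenever a closed
hyperbolic $d$-manifold is tiled by copies of polytopes
$P_1,\ldots,P_k$ with at most $n$ facets in total,
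\[
 \max_i\Vol(P_i)\ge c.
\]
The same holds on $\Sph^d$ if all dihedral angles are at least
$\varepsilon>0$, with $c$ depending also on $\varepsilon$.
\end{theorem}
\begin{proof}
Suppose that $\max_ia_i\to0$ along a sequence of tilings, and discard
unused prototiles. Proposition~\ref{prop:balance} gives integral balanced
systems. A subsequence has a fixed scheme and approaches a pattern $C$.
In the spherical case $C$ is finite, since the entries of the matrices
are at most $2\pi/\varepsilon$.

Apply Lemma~\ref{lem:curve} on $\bal(C)$ to $a_1,\ldots,a_k$ and the
functions \eqref{eq:pattern-functions}. Along the resulting curve, every
$a_i'$ is positive for small $s$. The weights $w_i$ may vary, but they are
positive, so $\sum_iw_ia_i'>0$. This contradicts
Proposition~\ref{prop:monotone} in both cases.
\end{proof}

\begin{corollary}
For all $d\ge2$ and $k$, there is $c>0$ such that every geodesic
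triangulation of a closed hyperbolic $d$-manifold whose $d$-simplices all
have volume less than $c$ uses more than $k$ congruence classes of
$d$-simplices.
\end{corollary}
\begin{proof}
Take $n=k(d+1)$ in Theorem~\ref{thm:several}.
\end{proof}

The constant does not depend on the manifold, so passing to finite covers
does not make fine triangulations with few shapes possible.

\begin{thebibliography}{99}
\bibitem{tao} T. Tao,
Answer to the MathOverflow question ``Can the sphere be partitioned into
small congruent cells?'', as discussed in~\cite{lw}.
\end{thebibliography}

\end{document}
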